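\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}

\title{A Short Proof That Information-Value-Free Equilibria\\ Are Not Learnable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A correlated equilibrium is \emph{information-value-free} when no player earns more in it than she would from her best fixed action. Hartline, Wang, and Zhang proved that a no-swap-regret algorithm facing a smooth learner can be kept at a constant distance from such equilibria.

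We give a self-contained proof of about a page, in place of their five lemmas and one claim. It consists of two bounds on how often a single action is played. It also gives an explicit constant and needs only no best-in-hindsight regret, which is weaker than no swap regret.
\end{abstract}

\section{Introduction}

An \emph{information-value-free equilibrium} (IVFE) is a correlated equilibrium \citep{aumann1974} whose recommendations are worth nothing to the players: each could do equally well by committing to one action in advance. \citet{hwz2026} introduced the concept to study the regulation of pricing algorithms. Correlated equilibria can be learned \citep{foster1997,hart2000}, but the main theorem of Hartline et al.\ says that IVFEs cannot be learned against \emph{smooth learners}, which are algorithms that drift steadily away from a slightly inferior action.

They illustrate the theorem with a short argument against an adversary who switches once between two states. Their proof for actual smooth learners is much longer and occupies six appendix subsections. This leads to our question:
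\begin{quote}
\emph{Can the theorem for all smooth learners be proved as briefly as the two-state illustration?}
\end{quote}
We show that it can, and the argument gives slightly more.

\begin{theorem*}[Informal]
For every smooth learner with drift $\gamma$, there is a sequence of $2\times3$ games in which its play against any no-regret algorithm stays at distance at least $\gamma^2/24-o(1)$ from an IVFE.
\end{theorem*}

The proof follows one action $L$ of the no-regret player. Near an IVFE, $L$ must be rare. But $L$ is the best action in the early rounds, so a no-regret player must use it often. Table~\ref{tab:compare} shows how this shortens the original argument.

\begin{table}[htbp]
\centering\small
\begin{tabular}{p{0.22\textwidth}p{0.37\textwidth}p{0.31\textwidth}}
\toprule
\textbf{Step} & \textbf{\citet{hwz2026}} & \textbf{This paper}\\
\midrule
Early advantage of $L$ & Estimates on the total excess of the opponent's probabilities over their mean (Lemma B.4) & Read off from the first half of the horizon\\[3pt]
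Smoothness of an auxiliary opponent & A bound on its switching time, two cases, and an averaging inequality (Claim B.5) & One identity: its drift is the total payoff of $L$, up to rounding\\[3pt]
Conclusion & Contradiction between two payoff estimates along a subsequence (Lemmas B.1--B.3, B.6) & Two direct bounds on the frequency of $L$\\
\bottomrule
\end{tabular}
\caption{The two proofs compared}
\label{tab:compare}
\end{table}

The main simplification is to make the auxiliary opponent stop moving \emph{no later than the midpoint} of the horizon. Its second half is then constant, and a single sum shows both that it is smooth and that $L$ must be played.

\subsection{Implications}

\paragraph{A weaker hypothesis}
The proof uses the regret guarantee once, and only in comparison with the fixed action $L$. The impossibility therefore covers all algorithms with no best-in-hindsight regret, such as multiplicative weights, and not only those with no swap regret.

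\paragraph{Unilateral learning and Nash convergence}
Both corollaries of the original theorem follow with explicit constants. A no-swap-regret player cannot ensure by herself that her best-in-hindsight regret is non-negative, and time-average play against a smooth learner need not approach a Nash equilibrium.

\subsection{Related Work}

\paragraph{The original proof}
To our knowledge, the only earlier proof is that of \citet[Theorem 3.3]{hwz2026}. We take three ideas from it: the form of the game, the auxiliary opponent that freezes at an indifference threshold, and bounding the frequency of $L$ from above. In particular, our Lemma~\ref{lem:rare} is a shorter, static form of their Lemma B.6. Our contributions are the choice of threshold and freezing time, and the direct comparison of frequencies. We use none of their results in the proof.

\paragraph{Hardness of information-value-free equilibria}
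\citet{az2026} prove PPAD-hardness and exponential query lower bounds for IVFEs in succinct and many-player games. They use a quadratic score to show that recommendations at an approximate IVFE are nearly constant, which is similar in spirit to Lemma~\ref{lem:rare}. Their bounds grow with the size of the game and do not imply the theorem considered here, in which the action sets are fixed and the horizon grows.

\paragraph{Non-negative regret}
Without the requirement of no swap regret, best-in-hindsight regret can be kept both vanishing and non-negative \citep{gofer2016,guzman2021}.

\paragraph{Freezing an adversary}
A standard way to turn a guarantee at the horizon into a guarantee on a prefix is to let the adversary continue with neutral rewards; see, for example, \citet[Proposition B.1]{zhang2025}. The extra requirement here is that the frozen adversary be a smooth learner.

\subsection{Organization}
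Section~\ref{sec:model} gives the definitions. Section~\ref{sec:main} states the theorem and proves it in full. Section~\ref{sec:discussion} treats variants of the model and lists open questions. The proofs of the corollaries and of one variant are in the appendix.

\section{Equilibrium Concept and Learning}\label{sec:model}

The model is that of \citet{hwz2026}. There are two players, row and column, with finite action sets. Payoffs lie in a fixed bounded range, which we take to contain $[-1,1]$.

\subsection{The Information-Value-Free Equilibrium}

Let $\tau$ be a distribution over action pairs $(a,b)$, and let $u$ be the column player's payoff. Her actual payoff, her best fixed-action payoff, and her best swapped payoff are
\[
V=\E_\tau[u(a,b)],\qquad
F=\max_{b'}\E_\tau[u(a,b')],\qquad
S=\max_{\sigma}\E_\tau[u(a,\sigma(b))],
\]
where $\sigma$ ranges over all maps from her action set to itself. The row player's quantities are defined symmetrically. The identity map and the constant maps show that $S\ge V$ and $S\ge F$.

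\begin{definition}
A player's \emph{violation} at $\tau$ is $\max\{S-V,\;V-F\}$. The \emph{distance} $d_G(\tau)$ to an IVFE of the game $G$ is the larger of the two players' violations. An \emph{IVFE} is a distribution with $d_G(\tau)=0$.
\end{definition}

This is the distance used by Hartline et al. Their $d^{CE}$ equals $S-V$, since $\sigma$ can be optimized one action at a time. Their $d^{IVF}$ is the positive part of $V-F$, and taking the positive part is redundant because $S-V\ge0$.

\subsection{Learning IVFE}

\paragraph{Setup}
The game is repeated for $T$ rounds. In each round both players choose a mixed action. Each then observes her \emph{reward vector}, which lists the expected payoff of each of her actions against the other's mixed action. An algorithm maps $T$ and the player's own past mixed actions and reward vectors to her next mixed action.

The \emph{empirical history of play} $\tau_T$ is the average of the $T$ product distributions played. Evaluated at $\tau_T$, the quantity $S-V$ is a player's per-round \emph{swap regret} and $F-V$ is her per-round \emph{best-in-hindsight regret}. The second never exceeds the first.

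\section{The Impossibility Result}\label{sec:main}

Define the \emph{drift} of a sequence $x=(x_1,\dots,x_T)$ by
\[
\Delta(x)=\sum_{t\le T/2}x_t-\sum_{t>T/2}x_t .
\]
The drift is linear in $x$. A constant sequence with value $z$ has drift $0$ if $T$ is even and $-z$ if $T$ is odd.

\begin{definition}[\citealp{hwz2026}, Definition 3.1]\label{def:smooth}
Run an algorithm for $T$ rounds on two actions $U$ and $D$ with constant rewards $0$ and $\eps$, and let $w_t$ be its probability of $U$ in round $t$. For a constant $\gamma>0$, the algorithm is \emph{$\gamma$-smooth} if $\eps=\eps(T)$ can be chosen so that
\begin{enumerate}
\item $w_t$ is weakly decreasing along a set $H$ of $T-o(T)$ rounds, and
\item $\Delta(w)\ge\gamma T$ for all large $T$.
\end{enumerate}
A \emph{smooth learner} is an algorithm that is $\gamma$-smooth for some $\gamma>0$.
\end{definition}

A column algorithm has \emph{no swap regret against smooth learners} if, against every smooth row learner, its swap regret is at most $o(1)$. \emph{No best-in-hindsight regret against smooth learners} is defined in the same way and is a weaker property. As in the original proof, the $o(1)$ bound applies when the bounded payoffs vary with $T$ and the action sets stay fixed. Proposition~\ref{prop:fixed} shows that this uniformity can be dropped.

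\begin{theorem}\label{thm:main}
Let $\cA$ be a $\gamma$-smooth learner. There is a sequence of $2\times3$ games $\{G_T\}$, depending only on $\cA$, with the following property. Let $\cL$ be any algorithm with no swap regret, or merely no best-in-hindsight regret, against smooth learners. If $\cA$ (row) and $\cL$ (column) play $G_T$ for $T$ rounds, then
\[
\liminf_{T\to\infty}d_{G_T}(\tau_T)\ \ge\ \frac{\gamma^2}{24}.
\]
The bound already holds for the column player's violation.
\end{theorem}

\begin{corollary}\label{cor:unilateral}
There is a single game and an opponent against which every adversarially robust no-swap-regret algorithm has best-in-hindsight regret at most $-1/384+o(1)$.
\end{corollary}

\begin{corollary}\label{cor:nash}
In the setting of Theorem~\ref{thm:main}, let $0<c<\gamma^2/24$. Then for all large $T$, the distribution $\tau_T$ is not a $c$-Nash equilibrium of $G_T$.
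\end{corollary}

We now prove Theorem~\ref{thm:main}.

\paragraph{Construction}
Fix a large $T$; the finitely many earlier games may be arbitrary. Take $\eps$, $w$ and $H$ from Definition~\ref{def:smooth}, and set
\[
k=T-|H|=o(T),\qquad \mu=\frac1T\sum_{t=1}^T w_t,\qquad \theta=\mu+\frac\gamma2 .
\]
The terms $w_t-\mu$ sum to zero, so twice their first-half sum equals $\Delta(w-\mu)\ge\Delta(w)\ge\gamma T$. Hence
\begin{equation}\label{eq:half}
\sum_{t\le T/2}(w_t-\theta)\ \ge\ \frac{\gamma T}{2}-\frac\gamma2\cdot\frac T2\ =\ \frac{\gamma T}{4}.
\end{equation}
In particular, $0<\theta<1$. Let $G_T$ be the game
\[
\begin{array}{c|ccc}
 & L & M & R\\ \hline
U & (0,\ 1-\theta) & (0,\ \mu-1) & (0,\ 0)\\
D & (\eps,\ -\theta) & (\eps,\ \mu) & (\eps,\ 0)
\end{array}
\]
The row player's rewards are $(0,\eps)$ whatever the column player does. So $\cA$ plays $U$ with probability $w_t$ in round $t$, and $\tau_T$ gives $U$ probability $\mu$. When $U$ has probability $x$, the rewards of $L$, $M$ and $R$ are
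\[
x-\theta,\qquad \mu-x,\qquad 0 .
\]

\paragraph{Analysis}
Let $\ell$ be the probability of $L$ under $\tau_T$, and let $d$ be the column player's violation at $\tau_T$. The theorem follows at once from two bounds.

\begin{lemma}\label{lem:rare}
We have $d\ge\gamma\ell/6$.
\end{lemma}

\begin{lemma}\label{lem:frequent}
We have $\ell\ge\gamma/4-o(1)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rare}]
Under $\tau_T$, let $X$ and $I$ be the indicators of $U$ and $L$, so that $\E X=\mu$ and $\E I=\ell$. The three fixed actions earn $\mu-\theta$, $0$ and $0$. Thus $F=0$, which gives $V\le d$ and $S\le V+d\le2d$.

Replacing $L$ by $R$ gains
\[
\E[I(\theta-X)]\ \le\ S-V\ \le\ d .
\]
Replacing $L$ by $R$ and every other action by $M$ yields the payoff
\[
\E[(1-I)(\mu-X)]\ =\ \E[I(X-\mu)]\ \le\ S\ \le\ 2d .
\]
Adding the two bounds gives $(\theta-\mu)\ell\le3d$, and $\theta-\mu=\gamma/2$.
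\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frequent}]
Let $s$ be the last round in $H$ with $s\le T/2$ and $w_s\ge\theta$, or $0$ if there is none. Among the first-half rounds of $H$, those up to $s$ have $w_t\ge\theta$ by monotonicity, and those after $s$ have $w_t<\theta$. Discarding the terms after $s$ therefore lowers the sum in \eqref{eq:half} by at most $k$:
\begin{equation}\label{eq:prefix}
\Lambda:=\sum_{t\le s}(w_t-\theta)\ \ge\ \frac{\gamma T}{4}-k .
\end{equation}

Let $\cB$ be the row algorithm that, at horizon $T$, plays $U$ with probability $v_t=w_t$ for $t\le s$ and $v_t=\theta$ for $t>s$. The sequence $v$ is weakly decreasing along $H\cup\{s+1,\dots,T\}$. Since $v_t-\theta$ vanishes after round $s\le T/2$,
\[
\Delta(v)\ \ge\ \Delta(v-\theta)-1\ =\ \Lambda-1 .
\]
By \eqref{eq:prefix}, $\cB$ is a smooth learner.\footnote{As in the original proof, the auxiliary opponent follows a prescribed schedule. If smoothness is required for both orderings of the two actions, let $\cB$ revert to $\cA$ whenever its first reward vector gives $U$ a nonzero reward. This is possible because $s\ge1$ for large $T$, and it changes no play considered here.}

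Now run $\cL$ against $\cB$ in $G_T$. The fixed action $L$ earns $\Lambda$ in total. We claim that $\cL$ earns at most $\ell T+k$.
\begin{itemize}
\item After round $s$ the rewards are $(0,\mu-\theta,0)$, so she earns at most $0$.
\item In a round $t\le s$ of $H$ we have $w_t\ge\theta$, so only $L$ can have a positive reward. She earns at most her probability of playing $L$. Up to round $s$ her feedback, and hence her play, is the same as against $\cA$. These probabilities therefore sum to at most $\ell T$.
\item At most $k$ rounds remain, and in each she earns at most $1$.
\end{itemize}
Since $\cL$ has no best-in-hindsight regret against $\cB$, we get $\Lambda\le\ell T+k+o(T)$. Together with \eqref{eq:prefix} and $k=o(T)$, this gives $\ell\ge\gamma/4-o(1)$.
\end{proof}

The two lemmas give $d_{G_T}(\tau_T)\ge d\ge\gamma^2/24-o(1)$, which proves Theorem~\ref{thm:main}.\qed

\section{Discussion}\label{sec:discussion}

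\subsection{Variants of the Model}

\paragraph{Guarantees that hold one game at a time}
Because $G_T$ changes with $T$, the proof above, like the original, uses a regret bound that is uniform over payoffs. Rounding $\mu$ to a finite grid removes this need.

\begin{proposition}\label{prop:fixed}
Suppose only that, for each fixed game and each smooth learner, the best-in-hindsight regret of $\cL$ is at most $o(1)$. Then the conclusion of Theorem~\ref{thm:main} holds with $\gamma^2/48$ in place of $\gamma^2/24$.
\end{proposition}

\paragraph{Sampled feedback}
The column player might use private randomness, or see her rewards against the sampled row action. In that case, read her mixed action in round $t$ as the unconditional law of her action. The two players' actions in a given round remain independent. The proof then applies unchanged to the expected empirical distribution, with regret measured in expectation.

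\subsection{Open Questions}
Our bound is quadratic in the drift $\gamma$. One factor comes from the gap $\theta-\mu$ and the other from the frequency of $L$. We do not know whether other games with bounded payoffs give a linear bound for every smooth learner. Our argument also leaves open the question of \citet{hwz2026} about non-smooth learners in explicitly represented two-player games.

\appendix
\section*{Appendices}

\section{Omitted Proofs in Section~\ref*{sec:main}}

\subsection{Proof of Corollary~\ref*{cor:unilateral}}
Let the opponent play $U$ with probability $1$, $\frac12$ or $0$ according as $t$ is less than, equal to, or greater than $(T+1)/2$, and take $\eps=1$. This schedule is weakly decreasing and has mean $\frac12$. Its drift is at least $T/2-1$, which is at least $T/4$ for $T\ge4$.

The opponent is thus $\frac14$-smooth, and for all large $T$ the construction gives the same game, with $\mu=\frac12$ and $\theta=\frac58$. By Theorem~\ref{thm:main},
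\[
\max\{S-V,\;V-F\}\ \ge\ \frac1{384}-o(1)
\]
for the column player. Since $S-V=o(1)$, it follows that $F-V\le-\frac1{384}+o(1)$.\qed

\subsection{Proof of Corollary~\ref*{cor:nash}}
A $c$-Nash equilibrium is a product distribution with $F-V\le c$ for both players. Under a product distribution, a player's action is independent of her opponent's, so $S=F\ge V$. Both violations are then at most $c$. Theorem~\ref{thm:main} rules this out for large $T$.\qed

\section{Omitted Proofs in Section~\ref*{sec:discussion}}

\subsection{Proof of Proposition~\ref*{prop:fixed}}
Let $\delta=\gamma^2/16$. Since $\gamma\le\frac12$, we have $\delta<\gamma/2$. Let $m$ be the largest integer multiple of $\delta$ that is at most $\mu$. Construct $G_T$ with $m$ in place of $\mu$ in the payoff table and with $\theta=m+\gamma/2$. This does not increase $\theta$, so \eqref{eq:half} still holds.

The proof of Lemma~\ref{lem:frequent} is unchanged, provided that the regret of $\cL$ against $\cB$ is at most $o(1)$. To check this, note that neither the schedule of $\cB$ nor the column player's feedback changes if the row payoff $\eps$ in $G_T$ is replaced by $1$. After this replacement only finitely many games occur, one for each value of $m$. The maximum of their regret bounds is still $o(1)$.

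In the proof of Lemma~\ref{lem:rare}, the fixed actions now earn $\mu-\theta<0$, $m-\mu\le0$ and $0$, so again $F=0$. The first swap still gives $\E[I(\theta-X)]\le d$. The second gives
\[
2d\ \ge\ \E[(1-I)(m-X)]\ =\ (m-\mu)+\E[I(X-m)]\ \ge\ \E[I(X-m)]-\delta .
\]
Adding the two bounds and using $\ell\ge\gamma/4-o(1)$, we obtain
\[
3d\ \ge\ \frac{\gamma\ell}{2}-\delta\ \ge\ \frac{\gamma^2}{16}-o(1).
\]
Hence $d\ge\gamma^2/48-o(1)$.\qed

\end{document}
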